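\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C_B}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}

\begin{document}
\title{Degenerate McKean--Vlasov equations with distributional drift:\\ arbitrary initial laws and the sharp threshold for uniqueness}
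\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a degenerate McKean--Vlasov SDE under the weak H\"ormander condition. Its drift is the product $F(u)b$ of a function of the density $u$ and a distribution $b$ of anisotropic Besov order $-\beta$, with $\beta\in(0,1/2)$. For bounded $F$, suitably H\"older continuous in $\log(1+u)$, we construct a solution from every initial law. If $F$ is locally of class $C^{\gamma_*}$, with $\gamma_*=\frac12+\frac{\beta}{1-\beta}$, the solution is unique in law and the evolution is a contraction in total variation. When the noise has dimension at least two, we show that uniqueness can fail for every exponent below $\gamma_*$. In particular, Lipschitz continuity of $F$ then guarantees uniqueness if and only if $\beta\le 1/3$.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Statement of the problem}

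Fix integers $0<d<N$ and write $Z_t=(V_t,X_t)\in\R^d\times\R^{N-d}$. This paper deals with the equation
\begin{equation}\label{eq:mkv}
\begin{cases}
dV_t=\big(F(u_t(Z_t))\,b_t(Z_t)+B_vZ_t\big)\,dt+dW_t,\\
dX_t=B_xZ_t\,dt,\\
\operatorname{Law}(Z_t)=u_t(z)\,dz\ \ (t>0),\qquad Z_0\sim\mu_0.
\end{cases}
\end{equation}
The process $W$ is a Brownian motion in $\R^d$, the matrices $B_v,B_x$ are constant, $F$ maps $[0,\infty)$ into the $d\times m$ matrices, and $b_t$ is an $\R^m$-valued distribution of order $-\beta\in(-1/2,0)$. The model case is the kinetic one, where $N=2d$, $B_v=0$ and $dX_t=V_t\,dt$. Put $B=\binom{B_v}{B_x}$, $\tilde F(s)=sF(s)$ and
\[
\A=\tfrac12\Delta_v+\langle Bz,\nabla_z\rangle,\qquad \A'=\tfrac12\Delta_v-\dv_z(Bz\,\cdot),\qquad \K=\partial_t+\A,\qquad \K'=-\partial_t+\A'.
\]
The Fokker--Planck equation associated with \eqref{eq:mkv} is
\begin{equation}\label{eq:FP}
\K'u=\dv_v\big(\tilde F(u)\,b\big).
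\end{equation}

Issoglio, Pagliarani, Russo and Trevisani \cite[Theorem 1.6]{IPRT} proved that \eqref{eq:mkv} is well posed as a martingale problem. They assume that $b$ is continuous in time, that $\mu_0$ has a bounded density which is H\"older continuous of some order larger than $\beta$, and that both $F$ and $\tilde F$ have bounded Lipschitz derivatives. The last two hypotheses allow a fixed point argument for \eqref{eq:FP} in a H\"older space.

We remove every hypothesis on $\mu_0$, so that the process may start from a point. We also determine how regular $F$ has to be for uniqueness. The answer is the H\"older exponent
\begin{equation}\label{eq:gstar}
\gamma_*:=\frac12+\frac{\beta}{1-\beta}\in\Big(\frac12,\frac32\Big).
\end{equation}
Uniqueness holds at this exponent and, if $d\ge2$, can fail at every smaller one.

\subsection{Literature review}

SDEs whose drift is a distribution of order larger than $-1/2$ were solved in \cite{FIR}. Rougher drifts have been treated with additional data or structure; see \cite{DD} and, for kinetic equations, \cite{HZZZ,CHZ}. Menozzi and Pagliarani \cite{MP} recently obtained heat kernel bounds in the regime $\beta<1/2$, including degenerate noise, for drifts that do not depend on the law.

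Drifts of the form $F(u)b$ with $b$ a distribution were introduced by Issoglio and Russo \cite{IR} for non-degenerate noise. Both \cite{IR} and its degenerate counterpart \cite{IPRT} need a H\"older initial density and a nonlinearity with Lipschitz derivative. To our knowledge these are the best available results for this class; see also the survey \cite{BIR}. Related theories concern density-dependent drifts that are functions \cite{HRZ1,BR,Pa}, with measure initial data in \cite{BR}, and singular kernels convolved with the law \cite{HRZ2,HRW,Bah}. They do not cover the product of a nonlinear function of the density with a distribution. L\"u \cite{Lu} obtained non-uniqueness for density-dependent SDEs by convex integration, with drifts that are supercritical in Lebesgue spaces. In our example the drift is subcritical, and every frozen linear problem is well posed.

Several classical ideas enter the proofs. For function-valued coefficients, H\"older continuity of order $1/2$ is a familiar sufficient condition for comparison principles \cite{AL,CC}, and it corresponds to $\beta=0$ in \eqref{eq:gstar}. Our $L^1$ estimate is a form of the general relative entropy inequality \cite{MMP}. Tightness is obtained with Zvonkin's transformation \cite{Zv}, as in \cite{IPRT}. The counterexample draws on Whitney's function that is not constant on a connected set of critical points \cite{Wh}, a phenomenon linked to non-uniqueness for the continuity equation in \cite{ABC}. It also uses resonance between two rough functions, as do Davie's examples for rough differential equations \cite{Da}.

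\subsection{Setting and main results}

Split $\R^N=\R^{d_0}\times\dots\times\R^{d_r}$ with $d=d_0\ge\dots\ge d_r\ge1$, and let $B_{ij}$ be the corresponding blocks of $B$. We impose the weak H\"ormander condition in the form given in \cite{LP}.

\begin{assumption}\label{ass:B}
$B_{ij}=0$ for $j<i-1$, and $B_{i,i-1}$ has rank $d_i$ for $i=1,\dots,r$.
\end{assumption}

The anisotropic Besov spaces $\C^\gamma$, with norm $\|\cdot\|_\gamma$, are recalled in Section \ref{sec:besov}. For an interval $I$, let $L_I^\infty\C^\gamma$ be the space of bounded, weakly measurable maps $I\to\C^\gamma$, with the supremum norm $\|\cdot\|_{I,\gamma}$. We write $T$ in place of $I$ when $I=[0,T]$, and $C_T\C^\gamma$ denotes the continuous maps.

\begin{assumption}\label{ass:b}
$T>0$, $\beta\in(0,1/2)$ and $b\in L^\infty_T\C^{-\beta}$.
\end{assumption}

\begin{assumption}\label{ass:F}
There are $L>0$ and $\gamma_0\in(\frac{\beta}{1-\beta},1)$ such that
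\[
|F(s)|\le L,\qquad |F(s)-F(s')|\le L\Big(\frac{|s-s'|}{1+s\vee s'}\Big)^{\gamma_0},\qquad s,s'\ge0.
\]
\end{assumption}

The density will have regularity $1-\beta$, and the lower bound on $\gamma_0$ is what allows $F(u)$ to multiply $b$. For $\gamma\in(0,1]$ we write $F\in C^\gamma_{\rm loc}$ if $F$ is $\gamma$-H\"older on bounded subsets of $[0,\infty)$; thus $\gamma=1$ means locally Lipschitz. For $\gamma\in(1,2)$ it means $F'\in C^{\gamma-1}_{\rm loc}$.

Let $\sigma=\binom{I_d}{0}$ and $\Sigma(s)=\int_0^se^{\tau B}\sigma\sigma^\top e^{\tau B^\top}d\tau$. Denote by $\Gamma(s;y,\cdot)$ and $\widehat\Gamma(s;y,\cdot)$ the Gaussian densities with mean $e^{sB}y$ and covariances $\Sigma(s)$ and $2\Sigma(s)$. They define the semigroups
\[
P_s\varphi=\int\Gamma(s;\cdot,z)\varphi(z)\,dz,\qquad P'_s\mu=\int\Gamma(s;y,\cdot)\,\mu(dy),\qquad \widehat P'_s\mu=\int\widehat\Gamma(s;y,\cdot)\,\mu(dy).
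\]
The martingale problem MKMP$(F,b,\mu_0)$ that gives meaning to \eqref{eq:mkv} is formulated in Definition \ref{def:MKMP}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:B}, \ref{ass:b} and \ref{ass:F} hold, and let $\mu_0$ be any probability measure on $\R^N$.
\begin{itemize}
\item[(a)] {\rm MKMP}$(F,b,\mu_0)$ has a solution. The density of every solution belongs to $L^\infty_{[t_0,T]}\C^{1-\beta}$ for all $t_0>0$, and
\begin{equation}\label{eq:gauss}
|u_t-P'_t\mu_0|\le C\,t^{\frac{1-\beta}2}\,\widehat P'_t\mu_0,\qquad 0<t\le T,
\end{equation}
with $C$ independent of $\mu_0$.
\item[(b)] If moreover $F\in C^{\gamma_*}_{\rm loc}$, the solution is unique in law. The densities of the solutions started from $\mu_0$ and $\bar\mu_0$ satisfy
\begin{equation}\label{eq:TV}
\|u_t-\bar u_t\|_{L^1}\le|\mu_0-\bar\mu_0|(\R^N),\qquad 0<t\le T.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
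Let $d\ge2$, let $B$ satisfy Assumption \ref{ass:B}, and let $T>0$, $\beta\in(0,1/2)$ and $0<\gamma<\gamma_*$. With $m=3d$, there exist $F\in C^\gamma_{\rm loc}$ satisfying Assumption \ref{ass:F} and a compactly supported $b\in C_T\C^{-\beta}$ with the following property. For the standard Gaussian law $\mu_0$, {\rm MKMP}$(F,b,\mu_0)$ has two solutions with different time marginals.
\end{theorem}

\begin{remark}
The hypotheses of \cite{IPRT} imply those of Theorem \ref{thm:main}(b). Indeed, boundedness of $F'$ and $\tilde F'$ gives $|F|\le C$ and $|F'(s)|\le C/(1+s)$, hence Assumption \ref{ass:F}, and $\gamma_*<2$. Note also that $\gamma_*\le1$ exactly when $\beta\le1/3$, and that $C^{3/2}_{\rm loc}$ suffices for all $\beta<1/2$. We do not know whether $\gamma_*$ is optimal when $d=1$, and we make no claim about $\beta\ge1/2$ or about the necessity of Assumption \ref{ass:F}.
\end{remark}

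We now outline the argument. The \emph{first step} is a Gaussian bound for \eqref{eq:FP} in which the initial datum enters only through $\widehat P'$. It gives existence. It also shows that two solutions with the same initial law are close in $L^1$ at small times, although they may be unbounded there.

The \emph{second step} propagates this closeness. If $w=u-\bar u$ is the difference of two solutions, we prove that
\[
\big(F(u)-F(\bar u)\big)b=w\,\Ec+R,\qquad |R|\le C|w|^{1/2},
\]
where $\Ec$ is a distribution of order larger than $-1/2$ and $R$ is a function. This is where $\gamma_*$ appears: the multiplication by $b$ costs $\beta/(1-\beta)$ H\"older derivatives of $F$. A remainder of size $|w|^{1/2}$ is just small enough for $\|w_t\|_{L^1}$ to be non-increasing.

The \emph{final step} shows that neither estimate can be improved. A flux of size $|w|^\theta$ with $\theta<1/2$ can pump mass from the negative part of $w$ to its positive part through a Cantor set, and such a flux can be produced by resonance between $F(u)$ and $b$.

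Section \ref{sec:tools} collects the analytical tools, and Section \ref{sec:FP} contains the two estimates for \eqref{eq:FP}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:SDE} and \ref{sec:counter}. The Cantor-type construction is in Appendix \ref{app}. Assumption \ref{ass:B} is always in force.

\section{Analytical tools}\label{sec:tools}

\subsection{Anisotropic Besov spaces}\label{sec:besov}

For $z=(z_0,\dots,z_r)$ set
\[
|z|_B=\sum_i|z_i|^{\frac1{2i+1}},\qquad D_\lambda z=(\lambda^{2i+1}z_i)_i,\qquad Q=\sum_i(2i+1)d_i,
\]
and let $\delta_hf=f(\cdot+h)-f$. Fix a smooth even function $\chi$, equal to $1$ on $\{|\xi|_B\le\frac12\}$ and to $0$ on $\{|\xi|_B\ge\frac23\}$. For $j\in\mathbb Z$ let $S_j$ be the Fourier multiplier $\chi(D_{2^{-j}}\xi)$. Then
\begin{equation}\label{eq:Sj}
S_jf(z)=\int K(h)f(z-D_{2^{-j}}h)\,dh,\qquad K\in\Sc,\quad \int K=1,
\end{equation}
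where $\Sc$ is the Schwartz space. Put $\Delta_{-1}=S_0$ and $\Delta_j=S_{j+1}-S_j$ for $j\ge0$. The norm of $\C^\gamma$ is $\|f\|_\gamma=\sup_{j\ge-1}2^{j\gamma}\|\Delta_jf\|_{L^\infty}$. We use the following standard facts; see \cite[Section 2]{IPRT}.

\begin{itemize}
\item[(B1)] For $a\in(0,1)$, $\|f\|_a$ is equivalent to $\|f\|_{L^\infty}+\sup_h|h|_B^{-a}\|\delta_hf\|_{L^\infty}$. Moreover $L^\infty\subset\C^0$, and $\partial_{v_i}:\C^{\gamma+1}\to\C^\gamma$ is bounded. The $S_n$ are uniformly bounded on $\C^\gamma$, and $\|S_nf-f\|_{\gamma-\eta}\le C2^{-n\eta}\|f\|_\gamma$ for $\eta>0$.
\item[(B2)] For $-a<\gamma\le a$, $\gamma\neq0$, the pointwise product extends so that $\|fg\|_\gamma\le C\|f\|_a\|g\|_\gamma$. Since $fg=\lim_nfS_ng$, we have $f(f'g)=(ff')g$ for $f,f'\in\C^a$.
\item[(B3)] If $\|a_j\|_{L^\infty}\le M2^{j\eta}$ with $\eta\ge0$, the series $\sum_j(S_{j-2}a_j)\Delta_jb$ converges in $\C^{-\beta-\eta'}$ for every $\eta'>\eta$. Its sum has norm at most $CM\|b\|_{-\beta}$ in $\C^{-\beta-\eta}$. This holds because, for $j\ge0$, the $j$-th term has its spectrum in $\{2^j/3\le|\xi|_B\le2^{j+1}\}$.
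\end{itemize}

\begin{lemma}\label{lem:dual}
Let $0<\beta<a<1$, $b\in\C^{-\beta}$, $G\in\C^a$, $k\in\Sc$ and $0<\eps\le\sqrt T$. Then
\[
|\langle Gb\,|\,k\rangle|\le C\|b\|_{-\beta}\,\eps^{-\beta}\Big(\|Gk\|_{L^1}+\sup_{0<|h|_B\le\eps}\big(\eps/|h|_B\big)^a\|\delta_h(Gk)\|_{L^1}\Big).
\]
\end{lemma}

\begin{proof}
Call $M$ the quantity in parentheses. Then $\|\delta_h(Gk)\|_{L^1}\le2M(|h|_B/\eps)^a$ for all $h$. The kernel of $\tilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$ has zero mean for $j\ge1$. Hence $\|\tilde\Delta_j(Gk)\|_{L^1}\le CM\min\{1,(2^j\eps)^{-a}\}$ for all $j\ge-1$. It remains to sum the series $\langle Gb|k\rangle=\sum_j\int\Delta_jb\;\tilde\Delta_j(Gk)$.
\end{proof}

\subsection{Semigroups and kernel estimates}

We quote the Schauder estimate of \cite[Section 2.2]{IPRT}: for $\gamma\in\R$ and $\eta\ge0$,
\begin{equation}\label{eq:schauder}
\|P_sf\|_{\gamma+\eta}+\|P'_sf\|_{\gamma+\eta}\le Cs^{-\eta/2}\|f\|_\gamma,\qquad 0<s\le T.
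\end{equation}
Taking $\eta=0$ and $\eta=4$ gives $\|\Delta_jP'_sf\|_{L^\infty}\le C2^{-j\gamma}\min\{1,(4^js)^{-2}\}\|f\|_\gamma$. Integrating in time, we obtain
\begin{equation}\label{eq:maxreg}
\Big\|\int_{t_0}^tP'_{t-s}f_s\,ds\Big\|_{\gamma+2}\le C\|f\|_{[t_0,t],\gamma}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0<s\le T$, and let $k(y,z)$ be $\Gamma(s;y,z)$ or $\sqrt s\,\partial_{y_l}\Gamma(s;y,z)$ with $l\le d$. For $|h|_B,|h'|_B\le\sqrt s$ and $i,j\in\{0,1\}$,
\[
\big|(\delta^y_h)^i(\delta^z_{h'})^jk(y,z)\big|\le C\Big(\frac{|h|_B}{\sqrt s}\Big)^i\Big(\frac{|h'|_B}{\sqrt s}\Big)^j\,\widehat\Gamma(s;y,z),\qquad \widehat\Gamma(s;y,z)\le Cs^{-Q/2}.
\]
\end{lemma}

\begin{proof}
Write $D=D_{\sqrt s}$. The matrix $B_s=sD^{-1}BD$ has blocks $s^{1+j-i}B_{ij}$. It is therefore continuous on $[0,T]$ and satisfies Assumption \ref{ass:B} for every $s\in[0,T]$. Consequently the matrices $D^{-1}\Sigma(s)D^{-1}=\int_0^1e^{\tau B_s}\sigma\sigma^\top e^{\tau B_s^\top}d\tau$ stay in a compact set of positive definite matrices. Now $\Gamma(s;y,z)$ equals $s^{-Q/2}$ times the centred Gaussian density with this covariance, evaluated at $D^{-1}z-e^{B_s}D^{-1}y$. Derivatives and bounded shifts of such a density are dominated by the density with twice the covariance. We conclude by the mean value theorem, since $|D^{-1}h|\le|h|_B/\sqrt s$ when $|h|_B\le\sqrt s$.
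\end{proof}

Since $P'_s\dv_vH(z)=-\sum_{l\le d}\langle H_l|\partial_{y_l}\Gamma(s;\cdot,z)\rangle$, the lemma gives
\begin{equation}\label{eq:Lp}
\|P'_s\dv_vH\|_{L^p}\le Cs^{-1/2}\|H\|_{L^p},\qquad p=1,\infty.
\end{equation}
The case $p=1$ also holds for finite measures $H$.

\subsection{Linear equations}

On $I=[t_0,T]$ we consider the problems
\begin{align}
\K f+\langle\Bc,\nabla_v\rangle f&=\lambda f+g,& f_T&=\ell,\label{eq:back}\\
\K'w&=\dv_v(w\Bc+R),& w_{t_0}&=w^0,\label{eq:forw}
\end{align}
where $\lambda\ge0$. They are understood in the mild sense:
\[
f_t=e^{-\lambda(T-t)}P_{T-t}\ell+\int_t^Te^{-\lambda(s-t)}P_{s-t}\big(\langle\Bc_s,\nabla_v\rangle f_s-g_s\big)ds,\qquad
w_t=P'_{t-t_0}w^0-\int_{t_0}^tP'_{t-s}\dv_v(w_s\Bc_s+R_s)\,ds.
\]
When $\Bc$ is bounded and Borel, Girsanov's theorem provides a unique weak solution of
\begin{equation}\label{eq:sde}
dZ_t=BZ_t\,dt+\sigma\Bc_t(Z_t)\,dt+\sigma\,dW_t
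\end{equation}
for every initial law. We call a function \emph{regular} if all its space derivatives, including that of order zero, are bounded uniformly in time.

\begin{lemma}\label{lem:lin}
Let $0<\beta<a<1-\beta$, $\Bc,g,R\in L^\infty_I\C^{-\beta}$, $\ell\in\C^{1+a}$ and $w^0\in\C^a$.
\begin{itemize}
\item[(i)] Problems \eqref{eq:back} and \eqref{eq:forw} have unique solutions $f\in L^\infty_I\C^{1+a}$ and $w\in L^\infty_I\C^a$. These are Lipschitz functions of the data on bounded sets of data.
\item[(ii)] If $\ell=0$, then $\|f\|_{I,1+a}\le C\lambda^{-(1-a-\beta)/2}\|g\|_{I,-\beta}$ for all $\lambda\ge\lambda_0$, where $\lambda_0$ depends on $\Bc$ only through $\|\Bc\|_{I,-\beta}$.
\item[(iii)] If the data are regular, so are $f$ and $w$. They are then locally Lipschitz in time and solve the equations pointwise for a.e.\ $t$.
\item[(iv)] Suppose instead that $\Bc$ is bounded and Borel, $R\in L^\infty_I(L^1\cap L^\infty)$ and $w^0\in L^1\cap L^\infty$. Then \eqref{eq:forw} has a unique bounded solution, and it belongs to $L^\infty_IL^1$. If $R=0$ and $w^0$ is a probability density, $w_t$ is the density at time $t$ of the solution of \eqref{eq:sde} started from $w^0$.
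\end{itemize}
\end{lemma}

\begin{proof}
By (B1), (B2) and \eqref{eq:schauder}, both mild equations are Volterra equations in the stated spaces. Their kernels are bounded by $C|t-s|^{-(1+a+\beta)/2}$, which is integrable. The contraction principle with an exponential weight in time gives (i). Part (ii) follows from $\int_0^\infty e^{-\lambda s}s^{-(1+a+\beta)/2}ds=C\lambda^{-(1-a-\beta)/2}$. For (iii), each application of (B2) and \eqref{eq:schauder} to the mild formula gains half a derivative; the formula can then be differentiated in time.

For (iv), \eqref{eq:Lp} allows the same contraction argument in $L^\infty$, in $L^1\cap L^\infty$ and in the finite measures. It\^o's formula for $s\mapsto P_{t-s}\varphi(Z_s)$ shows that the marginals of \eqref{eq:sde} solve \eqref{eq:forw} with $R=0$ in the last of these spaces.
\end{proof}

The exponent $a=1/2$ is admissible for every $\beta<1/2$. By (i), applied with a slightly larger $\beta$, the solutions with regularized data converge uniformly to $f$ and $w$. In particular $f$ is continuous in $(t,z)$.

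\section{The non-linear Fokker--Planck equation}\label{sec:FP}

Assumptions \ref{ass:b} and \ref{ass:F} hold in this section.

\begin{definition}
A \emph{mild solution} of \eqref{eq:FP} on $I=[t_0,T]$ is a flow of probability densities $u\in L^\infty_I\C^{1-\beta}$ such that
\begin{equation}\label{eq:mild}
u_t=P'_{t-t_0}u_{t_0}-\int_{t_0}^tP'_{t-s}\dv_v\big(\tilde F(u_s)b_s\big)\,ds,\qquad t\in I.
\end{equation}
\end{definition}

The product is defined because $(1-\beta)\gamma_0>\beta$. By the semigroup property, $u$ is also a mild solution on $[s,T]$ for every $s\in I$.

\subsection{A priori estimates}

Fix $\alpha\in(\beta/\gamma_0,1-\beta)$.

\begin{proposition}\label{prop:apriori}
There is a constant $C$, depending only on $B,T,\beta,\alpha,L,\gamma_0$ and a bound for $\|b\|_{T,-\beta}$, such that the following holds. If $u$ is a mild solution on $[t_0,T]$ and $0<t\le T-t_0$, then
\begin{gather}
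|u_{t_0+t}-P'_tu_{t_0}|\le Ct^{\frac{1-\beta}2}\widehat P'_tu_{t_0},\label{eq:ap1}\\
\|u_{t_0+t}\|_\alpha\le Ct^{-\frac{Q+\alpha}2},\qquad \|\delta_hu_{t_0+t}\|_{L^1}\le C\big(|h|_B/\sqrt t\big)^\alpha.\label{eq:ap2}
\end{gather}
\end{proposition}

\begin{proof}
We may take $t_0=0$. For $\lambda,\eta>0$ put $\varrho_t=e^{\lambda t}\widehat P'_t(u_0+\eta)$ and $\varrho^h_t=\varrho_t+\varrho_t(\cdot+h)$. Let $M$ be the smallest constant such that
\begin{equation}\label{eq:M}
u_t\le M\varrho_t,\qquad |\delta_hu_t|\le M\big(|h|_B/\sqrt t\big)^\alpha\varrho_t^h,\qquad 0<t\le T,\ h\in\R^N.
\end{equation}
It is finite because $\varrho\ge c\eta$. By Lemma \ref{lem:kernel}, $P'_tu_0$ satisfies \eqref{eq:M} with a constant $C$ in place of $M$. Here and below, $C$ does not depend on $\lambda$ or $\eta$.

Assumption \ref{ass:F} gives $|\tilde F(p)-\tilde F(q)|\le2L(p\vee q)^{1-\gamma_0}|p-q|^{\gamma_0}$. With $a=\alpha\gamma_0>\beta$, the function $G=\tilde F(u_s)$ therefore satisfies
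\[
|G|\le LM\varrho_s,\qquad |\delta_hG|\le2LM\big(|h|_B/\sqrt s\big)^a\varrho^h_s.
\]
Fix $0<s<t$, $z\in\R^N$ and $l\le d$. Let $k=\partial_{y_l}\Gamma(t-s;\cdot,z)$ and $\eps=\sqrt{s\wedge(t-s)}$. Write $\delta_h(Gk)=k\,\delta_hG+G(\cdot+h)\,\delta_hk$, and change variables in the terms that contain $\varrho_s(\cdot+h)$. Lemma \ref{lem:kernel} and the identity $\widehat P'_{t-s}\varrho_s=e^{-\lambda(t-s)}\varrho_t$ give, for $|h|_B\le\eps$,
\[
\|Gk\|_{L^1}+(\eps/|h|_B)^a\|\delta_h(Gk)\|_{L^1}\le CM(t-s)^{-1/2}e^{-\lambda(t-s)}\varrho_t(z).
\]
By Lemma \ref{lem:dual}, the integrand $N_{s,t}=P'_{t-s}\dv_v(Gb_s)$ in \eqref{eq:mild} satisfies
\begin{equation}\label{eq:N}
|N_{s,t}|\le CM\eps^{-\beta}(t-s)^{-1/2}e^{-\lambda(t-s)}\varrho_t.
\end{equation}
If $|h'|_B\le\sqrt{t-s}$, we repeat the computation with $\delta^z_{h'}k$ in place of $k$ and gain a factor $|h'|_B/\sqrt{t-s}$. For larger $h'$ we apply \eqref{eq:N} twice. In both cases
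\[
|\delta_{h'}N_{s,t}|\le CM\eps^{-\beta}(t-s)^{-\frac{1+\alpha}2}|h'|_B^\alpha\,e^{-\lambda(t-s)}\varrho^{h'}_t.
\]
Integration in $s$ yields $M\le C+CM\omega(\lambda)$, where
\[
\omega(\lambda)=\sup_{t\le T}\,t^{\frac\alpha2}\int_0^t\frac{e^{-\lambda(t-s)}\,ds}{(s\wedge(t-s))^{\frac\beta2}(t-s)^{\frac{1+\alpha}2}}
\le C\sup_{t>0}t^{\frac{1-\beta}2}e^{-\lambda t/2}+T^{\frac\alpha2}\int_0^\infty\frac{e^{-\lambda s}\,ds}{s^{\frac{1+\alpha+\beta}2}}.
\]
The right-hand side tends to $0$ as $\lambda\to\infty$. We fix $\lambda$ so large that $M\le2C$, and then let $\eta\to0$. Integrating \eqref{eq:N} gives \eqref{eq:ap1}. The bounds \eqref{eq:ap2} follow from \eqref{eq:M}, because $\widehat P'_tu_0$ has mass one and is bounded by $Ct^{-Q/2}$.
\end{proof}

\subsection{Contraction in $L^1$}

\begin{theorem}\label{thm:L1}
Let $F\in C^{\gamma_*}_{\rm loc}$. If $u$ and $\bar u$ are mild solutions on $I$, then $t\mapsto\|u_t-\bar u_t\|_{L^1}$ is non-increasing on $I$.
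\end{theorem}

The proof rests on two lemmas. Set $\beta'=\max\{\beta,\frac{1-\beta}2\}$, and note that $\beta'<1/2<1-\beta$.

\begin{lemma}\label{lem:dec}
Let $F:\R\to\R$ be compactly supported and of class $C^{\gamma_*}$. Let $u,\bar u\in\C^{1-\beta}$, $b\in\C^{-\beta}$ and $w=u-\bar u$. There are $\Ec\in\C^{-\beta'}$ and a continuous function $R$ such that
\[
\big(F(u)-F(\bar u)\big)b=w\,\Ec+R,\qquad \|\Ec\|_{-\beta'}\le C,\qquad |R|\le C|w|^{1/2}\ \text{ on }\R^N.
\]
The constant depends only on $B$, $\beta$ and bounds for the norms of $F,u,\bar u,b$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_*$, $\nu=(\gamma-1)_+$ and $\rho_j=2^{-j(1-\beta)}$. The definition of $\gamma_*$ means that
\begin{equation}\label{eq:crit}
2^{j\beta}\rho_j^\gamma=\rho_j^{1/2},\qquad\text{and we have}\qquad \nu<\tfrac12<\gamma\wedge1.
\end{equation}
Let $F_j$ be the convolution of $F$ with an even mollifier at scale $\rho_j$. The usual estimates give
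\begin{gather}
|(F-F_j)(s)-(F-F_j)(s')|\le C\rho_j^\gamma\min\big\{1,(|s-s'|/\rho_j)^{\gamma\wedge1}\big\},\label{eq:m1}\\
|F_j'|\le C(1\vee\rho_j^{\gamma-1}),\qquad |F_j''|\le C\rho_j^{\gamma-2},\qquad |F_j'(s)-F_j'(s')|\le C\rho_j^{\gamma-1}\big(1+|s-s'|/\rho_j\big)^\nu.\label{eq:m2}
\end{gather}
Put $G=F(u)-F(\bar u)$ and $a_j=\int_0^1F_j'(\bar u+\tau w)\,d\tau$, so that $wa_j=F_j(u)-F_j(\bar u)$. Define
\[
\Ec=\sum_{j\ge-1}(S_{j-2}a_j)\,\Delta_jb,\qquad R=\sum_{j\ge-1}\big(G-wS_{j-2}a_j\big)\,\Delta_jb.
\]
Since $2^{j\beta}(1\vee\rho_j^{\gamma-1})\le C2^{j\beta'}$, (B3) gives $\|\Ec\|_{-\beta'}\le C$. We claim that at each point $z$, with $x_j=|w(z)|/\rho_j$,
\begin{equation}\label{eq:claim}
|G-wS_{j-2}a_j|(z)\le C\rho_j^\gamma\min\{x_j^{\gamma\wedge1},x_j^\nu\}.
\end{equation}

By \eqref{eq:m1}, $G-wa_j$ obeys this bound, so it remains to estimate $w(a_j-S_{j-2}a_j)$. Let $z'=z-D_{2^{2-j}}h$. Primes on $u,\bar u,w,a_j$ will denote values at $z'$, and unprimed letters values at $z$. Then
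\[
\Delta:=|u-u'|+|\bar u-\bar u'|\le C\rho_j|h|_B^{1-\beta}.
\]
If $x_j\le1$, the bound on $F_j''$ gives $|w||a_j'-a_j|\le C|w|\rho_j^{\gamma-2}\Delta\le C\rho_j^\gamma x_j|h|_B^{1-\beta}$.

If $x_j>1$, let $H(s)=F_j(s)-a_js$, so that $H(u)=H(\bar u)$. Then
\[
w\,(a_j'-a_j)=[H(u')-H(u)]-[H(\bar u')-H(\bar u)]+(w-w')(a_j'-a_j).
\]
The four numbers $u,\bar u,u',\bar u'$ lie in an interval of length at most $|w|+\Delta$. The oscillation of $F_j'$ on this interval bounds both $|a_j'-a_j|$ and the derivative of $H$ there. By \eqref{eq:m2},
\[
|w||a_j'-a_j|\le C\Delta\,\rho_j^{\gamma-1}\big(x_j+\Delta/\rho_j\big)^\nu\le C\rho_j^\gamma x_j^\nu(1+|h|_B)^2.
\]
Integrating these two estimates against $|K(h)|$, as in \eqref{eq:Sj}, proves \eqref{eq:claim}.

By \eqref{eq:crit} and \eqref{eq:claim}, the $j$-th term of $R$ is bounded by
\[
C|w|^{1/2}\min\big\{x_j^{(\gamma\wedge1)-\frac12},\,x_j^{\nu-\frac12}\big\}\le C|w|^\nu\rho_j^{\frac12-\nu}.
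\]
The second bound shows that the series converges uniformly. In the first bound, $(x_j)$ is a geometric sequence and the two exponents have opposite signs; hence $|R|\le C|w|^{1/2}$. Finally, the partial sums satisfy $GS_{n+1}b=w\Ec_n+R_n$. We pass to the limit by (B2) and (B3), which apply because $G\in\C^{(1-\beta)(\gamma\wedge1)}$, $(1-\beta)(\gamma\wedge1)>\beta$ and $1-\beta>\beta'$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\Bc\in L^\infty_I\C^{-\beta'}$, and let $w\in L^\infty_I(\C^{1-\beta}\cap L^1)$ solve \eqref{eq:forw}. Suppose that $|R|\le q|w|^{1/2}$ with $q\in L^\infty_I(L^1\cap L^\infty)$. Then $t\mapsto\|w_t\|_{L^1}$ is non-increasing.
\end{lemma}

\begin{proof}
Fix $s\in I$ and $\beta''\in(\beta',1/2)$. Put $\Bc^n=S_n\Bc$ and $R^n=S_nR$. Let $w^n$ and $p^n$ solve \eqref{eq:forw} from time $s$ with drift $\Bc^n$, with data $(R^n,S_nw_s)$ and $(0,1)$ respectively. We apply Lemma \ref{lem:lin} with exponents $\beta''$ and $a=1/2$. It shows that $w^n$ and $p^n$ are regular, that $w^n\in L^\infty_{[s,T]}L^1$, and that $w^n\to w$ and $p^n\to p$ uniformly, for some function $p$. Moreover
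\[
|p^n_t-e^{-(t-s)\operatorname{tr}B}|\le C(t-s)^{\frac14-\frac{\beta''}2}.
\]
Hence $p^n\ge1/2$ for $t\le s+\tau$, with $\tau>0$ independent of $n$ and $s$. It suffices to prove that $\|w_t\|_{L^1}\le\|w_s\|_{L^1}$ for $t\in[s,s+\tau]\cap I$.

For $\delta>0$ let $E(w,p)=\sqrt{w^2+\delta^2p^2}-\delta p$. For $p\ge1/2$ we have
\[
0\le E\le|w|,\qquad |E_w|\le1,\qquad E_{ww}=\frac{\delta^2p^2}{(w^2+\delta^2p^2)^{3/2}}\le\min\Big\{\frac2\delta,\frac1{|w|}\Big\}.
\]
The function $E$ is homogeneous of degree one. So $E=wE_w+pE_p$, and its Hessian is $E_{ww}\,(1,-w/p)^{\otimes2}$. Evaluate $E$ and its derivatives at $(w^n,p^n)$, and set $\xi=\nabla_vw^n-(w^n/p^n)\nabla_vp^n$. The chain rule gives
\[
\partial_tE-\A'E+\dv_v(E\Bc^n+E_wR^n)=E_{ww}\Big(\langle\xi,R^n\rangle-\tfrac12|\xi|^2\Big)\le\tfrac12E_{ww}|R^n|^2.
\]
Test this inequality with $\zeta(z/k)$, where $\zeta\in C_c^\infty$ is non-negative and equals $1$ on the unit ball. The functions $\A[\zeta(\cdot/k)]$ and $\nabla_v[\zeta(\cdot/k)]$ are bounded uniformly in $k$ and vanish for $|z|\le k$. Since $E$ and $R^n$ are integrable, letting $k\to\infty$ gives
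\[
\int E(w^n_t,p^n_t)\le\|S_nw_s\|_{L^1}+\frac12\int_s^t\!\!\int E_{ww}(w^n,p^n)|R^n|^2.
\]
Now $S_nw_s\to w_s$ in $L^1$, and $R^n\to R$ in $L^2(I\times\R^N)$. By Fatou's lemma,
\[
\int E(w_t,p_t)\le\|w_s\|_{L^1}+\frac12\int_s^t\!\!\int q^2\,|w|E_{ww}(w,p).
\]
The factor $|w|E_{ww}$ is bounded by $1$ and tends to $0$ pointwise as $\delta\to0$. Dominated convergence on the right and Fatou's lemma on the left finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
The solutions are bounded. We may therefore replace $F$ by a compactly supported $C^{\gamma_*}$ function on $\R$ that agrees with it on their ranges. Apply Lemma \ref{lem:dec} to each entry of $F$ at each time; the construction is measurable in time. With $w=u-\bar u$ we obtain
\[
\tilde F(u)b-\tilde F(\bar u)b=w\,F(u)b+\bar u\,\big(F(u)-F(\bar u)\big)b=w\,\big(F(u)b+\bar u\,\Ec\big)+\bar uR.
\]
Lemma \ref{lem:entropy} applies with $\Bc=F(u)b+\bar u\Ec\in L^\infty_I\C^{-\beta'}$ and $q=C\bar u$.
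\end{proof}

\section{The singular McKean--Vlasov SDE}\label{sec:SDE}

\subsection{The linear martingale problem}

The definition below is that of \cite[Section 5.1]{IPRT}, where the problem is solved for drifts that are continuous in time. We include proofs because we need measurable drifts and a more flexible tightness criterion.

\begin{definition}
Let $I=[t_0,T]$ and $\Bc\in L^\infty_I\C^{-\beta}$ with $\beta<1/2$. A continuous process $(Z_t)_{t\in I}$ \emph{solves} MP$(\Bc;t_0)$ if, for all $g\in C(I;\Sc)$ and $\ell\in\Sc$,
\[
f_t(Z_t)-\int_{t_0}^tg_s(Z_s)\,ds
\]
is a martingale in the filtration of $Z$. Here $f$ is the solution of \eqref{eq:back} with $\lambda=0$.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $Z^n$ solve \eqref{eq:sde} on $I$ with bounded drifts $\Ec^n+R^n$ and a tight family of initial laws. Suppose that each $\Ec^n$ is regular and that, for some $p>1$,
\[
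\sup_n\|\Ec^n\|_{I,-\beta}<\infty,\qquad \sup_n\mathbb E\int_I|R^n_t(Z^n_t)|^p\,dt<\infty.
\]
Then the laws of $Z^n$ are tight on $C(I;\R^N)$.
\end{lemma}

\begin{proof}
The path $Z^n$ is a fixed continuous function of $Z^n_{t_0}$, $W$ and $A^n=\int_{t_0}^\cdot(\Ec^n_s+R^n_s)(Z^n_s)\,ds$. So it suffices to prove that $(A^n)$ is tight.

Let $\eps\in(0,1)$, and let $f^n$ solve \eqref{eq:back} componentwise with $\Bc=\Ec^n$, $g=-\Ec^n$ and $\ell=0$. By Lemma \ref{lem:lin}(ii), there is a $\lambda$ independent of $n$ such that $|f^n|+|\nabla_vf^n|\le\eps$. It\^o's formula gives
\[
A^n_t=f^n_{t_0}(Z^n_{t_0})-f^n_t(Z^n_t)+\int_{t_0}^t\big(\lambda f^n+(I_d+\nabla_vf^n)R^n\big)(s,Z^n_s)\,ds+\int_{t_0}^t\nabla_vf^n_s(Z^n_s)\,dW_s.
\]
The Lebesgue integrals are tight by H\"older's inequality, and the stochastic integrals by Kolmogorov's criterion. Thus $(A^n)$ is within uniform distance $2\eps$ of a tight sequence for every $\eps$, and is itself tight.
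\end{proof}

\begin{proposition}\label{prop:MP}
Let $\Bc\in L^\infty_I\C^{-\beta}$ with $\beta<1/2$.
\begin{itemize}
\item[(a)] Let $\Bc^n\in L^\infty_I\C^{a_n}$ with $a_n>0$, and suppose that $\Bc^n\to\Bc$ in $L^\infty_I\C^{-\beta''}$ for some $\beta''\in[\beta,1/2)$. Then every limit in law of solutions $Z^n$ of \eqref{eq:sde} with drifts $\Bc^n$ solves {\rm MP}$(\Bc;t_0)$.
\item[(b)] For every initial law, {\rm MP}$(\Bc;t_0)$ has a solution, which is unique in law.
\item[(c)] If the initial law has a density $w^0\in\C^a$ with $\beta<a<1-\beta$, then $Z_t$ has density $w_t$, where $w$ solves \eqref{eq:forw} with $R=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose regular $\tilde\Bc^n$ with $|\tilde\Bc^n-\Bc^n|\le1/n$. Given $g$ and $\ell$, let $f^n$ solve \eqref{eq:back} with drift $\tilde\Bc^n$ and $\lambda=0$. By Lemma \ref{lem:lin}, $f^n\to f$ uniformly and $\nabla_vf^n$ is uniformly bounded. By It\^o's formula, $f^n_t(Z^n_t)-\int_{t_0}^tg_s(Z^n_s)ds$ differs from a martingale by at most $C/n$. Since $f$ and $g$ are bounded and continuous, the martingale property passes to the limit.

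(b) Existence follows from (a) and Lemma \ref{lem:tight}, with $\Ec^n=S_n\Bc$ and $R^n=0$. For uniqueness take $\ell=0$. Every solution satisfies
\[
\mathbb E\Big[\int_s^Tg_t(Z_t)\,dt\,\Big|\,Z_\tau,\ t_0\le\tau\le s\Big]=-f_s(Z_s).
\]
Choose $g_t(z)=\zeta(t)\varphi(z)$ and $s=t_k$, where $t_0<\dots<t_k$. By path continuity, the law of $(Z_{t_0},\dots,Z_{t_k})$ determines that of $(Z_{t_0},\dots,Z_{t_k},Z_t)$ for every $t>t_k$. We conclude by induction.

(c) For the drifts $S_n\Bc$ this is Lemma \ref{lem:lin}(iv). As $n\to\infty$, the densities converge uniformly to $w$ by Lemma \ref{lem:lin}(i), and the processes converge in law to $Z$ by the proof of (b).
\end{proof}

\subsection{The McKean--Vlasov case}

\begin{definition}\label{def:MKMP}
A continuous process $(Z_t)_{t\in[0,T]}$ \emph{solves} MKMP$(F,b,\mu_0)$ if $Z_0\sim\mu_0$, if $Z_t$ has a density $u_t$ for every $t>0$, and if the following hold for every $t_0\in(0,T)$:
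\begin{itemize}
\item[(i)] $u$ and $F(u)$ belong to $L^\infty_{[t_0,T]}\C^a$ for some $a>\beta$;
\item[(ii)] $(Z_t)_{t\in[t_0,T]}$ solves MP$(F(u)b;t_0)$.
\end{itemize}
\end{definition}

No bound on $u_t$ is imposed as $t\to0$. Every solution in the sense of \cite[Section 5.2]{IPRT} is a solution in this sense.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Estimates.} Let $Z$ be a solution and $t_0>0$. By Proposition \ref{prop:MP}(c), $u$ satisfies \eqref{eq:mild}, with $\tilde F(u)b\in L^\infty_{[t_0,T]}\C^{-\beta}$. By \eqref{eq:schauder} and \eqref{eq:maxreg}, $u\in L^\infty_{[t_1,T]}\C^{1-\beta}$ for every $t_1>t_0$. As $t_0$ is arbitrary, $u$ is a mild solution on every $[t_0,T]$. When $t_0\to0$, dominated convergence gives
\[
P'_{t-t_0}u_{t_0}(z)=\mathbb E\,\Gamma(t-t_0;Z_{t_0},z)\longrightarrow P'_t\mu_0(z),
\]
and likewise for $\widehat P'$. Thus \eqref{eq:ap1} yields \eqref{eq:gauss}.

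\smallskip
\emph{Uniqueness.} Let $F\in C^{\gamma_*}_{\rm loc}$, and consider solutions started from $\mu_0$ and $\bar\mu_0$. For $0<s<t$, Theorem \ref{thm:L1} and \eqref{eq:gauss} give
\[
\|u_t-\bar u_t\|_{L^1}\le\|u_s-\bar u_s\|_{L^1}\le\|P'_s(\mu_0-\bar\mu_0)\|_{L^1}+2Cs^{\frac{1-\beta}2}\le|\mu_0-\bar\mu_0|(\R^N)+2Cs^{\frac{1-\beta}2}.
\]
Letting $s\to0$ proves \eqref{eq:TV}. If $\mu_0=\bar\mu_0$, then $u=\bar u$, and the two processes solve the same linear problem on each $[t_0,T]$. Their laws agree there by Proposition \ref{prop:MP}(b), and on $[0,T]$ by path continuity.

\smallskip
\emph{Existence: approximation.} Let $b^n=S_nb$, and let $u^n_0$ be a mollification of $\mu_0$ at scale $1/n$. For a mollifier $\varphi$ supported in $[0,1]$, put
\[
F_n(s)=\int F(|s+y/n|\wedge n)\,\varphi(y)\,dy,\qquad s\in\R.
\]
On $[0,\infty)$ the $F_n$ satisfy Assumption \ref{ass:F} with the same constants as $F$, and they converge to $F$ locally uniformly. Each function $sF_n(s)$ is globally Lipschitz and vanishes at $0$.

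By \eqref{eq:Lp} and the contraction principle, equation \eqref{eq:mild} with data $(F_n,b^n,u^n_0)$ has a solution $u^n\in L^\infty_T(L^1\cap L^\infty)$. It lies in $L^\infty_T\C^{1-\beta}$ by \eqref{eq:schauder}. By Lemma \ref{lem:lin}(iv), $u^n_t$ is the density of $Z^n_t$, where $Z^n$ solves \eqref{eq:sde} with the bounded H\"older drift $\Bc^n=F_n(u^n)b^n$. In particular, \eqref{eq:ap2} holds for $u^n$ with $t_0=0$, uniformly in $n$.

\smallskip
\emph{Existence: tightness.} Split $\Bc^n=\Ec^n+R^n$ into the finite sums
\[
\Ec^n=\sum_jS_{j-2}[F_n(u^n)]\,\Delta_jb^n,\qquad R^n=\sum_j\big(F_n(u^n)-S_{j-2}[F_n(u^n)]\big)\Delta_jb^n.
\]
Each $\Ec^n$ is regular. As $|F_n|\le L$, (B3) bounds $\|\Ec^n\|_{T,-\beta}$ uniformly in $n$. Let $p=1/\gamma_0>1$. Assumption \ref{ass:F} gives $u^n_t\,|\delta_h[F_n(u^n_t)]|^p\le L^p|\delta_hu^n_t|$, and so by \eqref{eq:ap2}
\[
\|\delta_h[F_n(u^n_t)]\|_{L^p(u^n_tdz)}\le C\big(|h|_B/\sqrt t\big)^{\alpha\gamma_0}.
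\]
By \eqref{eq:Sj}, Minkowski's inequality and $\alpha\gamma_0>\beta$,
\[
\|R^n_t\|_{L^p(u^n_tdz)}\le C\sum_j2^{j\beta}(2^j\sqrt t)^{-\alpha\gamma_0}\le Ct^{-\alpha\gamma_0/2}.
\]
Hence $\mathbb E|R^n_t(Z^n_t)|^p\le Ct^{-\alpha/2}$, which is integrable on $[0,T]$. By Lemma \ref{lem:tight}, a subsequence of $(Z^n)$ converges in law to a continuous process $Z$, and $Z_0\sim\mu_0$.

\smallskip
\emph{Existence: identification of the limit.} Fix $I=[t_0,T]$ with $t_0>0$. The densities $u^n_t$, for $t\in I$, are tight and bounded in $\C^\alpha$. They therefore vanish uniformly at infinity and form a relatively compact set for the uniform norm. If $t_n\to t$ in $I$, then $u^n_{t_n}$ converges weakly to the law of $Z_t$, and hence uniformly to a density $u_t$. It follows that $u\in L^\infty_I\C^\alpha$ and that $u^n\to u$ uniformly on $I\times\R^N$.

The functions $F_n(u^n)$ are bounded in $L^\infty_I\C^{\alpha\gamma_0}$ and converge uniformly to $F(u)$. By interpolation they converge in $L^\infty_I\C^a$ for every $a<\alpha\gamma_0$. By (B1) and (B2), $\Bc^n\to F(u)b$ in $L^\infty_I\C^{-\beta''}$ for $\beta''$ slightly larger than $\beta$. Proposition \ref{prop:MP}(a) shows that $Z$ solves MP$(F(u)b;t_0)$.
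\end{proof}

\section{Non-uniqueness below the threshold}\label{sec:counter}

In this section $d\ge2$. The symbol $\nabla$ denotes the gradient in all the variables, including time, and $C^a(\R^{1+N})$ is the Euclidean H\"older space. We have $|h|\le|h|_B$ for $|h|_B\le1$. Hence, by interpolation, functions in $C^a(\R^{1+N})$ belong to $C_T\C^{a'}$ for $0<a'<a<1$. We shall use the splitting
\begin{equation}\label{eq:split}
\K'w=\dv_v\big(\tfrac12\nabla_vw-B_vz\,w\big)-\Lambda w,\qquad \Lambda w:=\partial_tw+\dv_x(B_xz\,w).
\end{equation}

\subsection{Failure of the $L^1$ estimate below the exponent $1/2$}

The following statement is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:planar}
Let $\theta\in(0,1/2)$. There exist a non-zero $U\in C^1_c(\R^2)$ and continuous vector fields $J_0,J_1,J_2$ on $\R^2$ such that, in the sense of distributions,
\[
\dv J_0=U,\qquad \dv J_1=y_1U,\qquad \dv J_2=y_2U.
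\]
Moreover, each $J\in\{\nabla U,J_0,J_1,J_2\}$ is $C^1$ on $\{U\ne0\}$ and satisfies
\begin{equation}\label{eq:J}
|J|\le C|U|^\theta\ \text{ on }\R^2,\qquad |\nabla J|\le C|U|^{2\theta-1}\ \text{ on }\{U\ne0\}.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:w}
Let $\theta\in(0,1/2)$ and $\eps\in(0,1)$. There exist a non-zero $w\in C^1(\R^{1+N})$ and a continuous $f:\R^{1+N}\to\R^d$ with the following properties. The function $w$ is supported in the open ball of radius $\eps$ about $(T/2,0)$, with $|w|\le\eps$ and $\int w_t=0$ for all $t$. The field $f$ is $C^1$ on $\Omega=\{w\ne0\}$, and
\begin{equation}\label{eq:wf}
\K'w=\dv_vf,\qquad |\nabla w|+|f|\le C|w|^\theta\ \text{ on }\R^{1+N},\qquad |\nabla f|\le C|w|^{2\theta-1}\ \text{ on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
After a dilation, $U$ has arbitrarily small support about the origin. Let $\tau$ be a small multiple of $(1-|\cdot|^2)_+^3$, rescaled to a small ball about $(T/2,0)$ in the variables $(t,v_3,\dots,v_d,x)$. Then $\tau\in C^2$ and $|\nabla\tau|\le C\tau^{1/2}$. Put $w=\tau\,U(v_1,v_2)$. It has zero integral because $U=\dv J_0$ and $J_0$ has compact support.

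Since $B_xz$ is affine in $(v_1,v_2)$, we can write $\Lambda w=(\tau_0+v_1\tau_1+v_2\tau_2)U$. The $\tau_i$ are $C^1$, do not depend on $(v_1,v_2)$, and satisfy $|\tau_i|\le C\tau^{1/2}$. Regard the $J_i$ as $\R^d$-valued and set
\[
f=\tfrac12\nabla_vw-B_vz\,w-\sum_{i=0}^2\tau_iJ_i.
\]
The equation follows from \eqref{eq:split}. By \eqref{eq:J}, $|\nabla w|+|f|\le C\tau^{1/2}|U|^\theta$ and $|\nabla f|\le C|U|^{2\theta-1}$. These imply \eqref{eq:wf}, because $\tau$ is bounded and $\theta<1/2$.
\end{proof}

\subsection{Producing the flux by resonance}

\begin{lemma}\label{lem:res}
Let $w,f$ be as in Lemma \ref{lem:w}. Let $a\in(1-\beta,1)$ and
\begin{equation}\label{eq:par}
\frac\beta{1-\beta}<\gamma_1<\gamma_2\le\theta+\frac1a-1.
\end{equation}
There exists $\Psi\in C^a(\R^{1+N})$, with $|\Psi|\le3|w|$ and with continuous first derivatives in $(t,x)$, and there exist $\R^d$-valued $b^1,b^2\in C_T\C^{-\beta}$, supported in $\operatorname{supp}w$, such that
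\begin{equation}\label{eq:res}
\sum_{i=1}^2\big(|\Psi_t+w_t|^{\gamma_i}-|\Psi_t|^{\gamma_i}\big)\,b^i_t=f_t,\qquad t\in[0,T].
\end{equation}
The products are those of {\rm(B2)}.
\end{lemma}

\begin{proof}
\emph{Step 1: a H\"older criterion.} Suppose that $H$ vanishes outside $\Omega$, is $C^1$ in $\Omega$, and satisfies there
\begin{equation}\label{eq:H}
|H|\le C|w|,\qquad |\nabla H|\le C|w|^{1-1/a}.
\end{equation}
We show that $H$ is bounded in $C^a(\R^{1+N})$ in terms of these constants. Let $0<|\xi-\xi'|\le1$, and recall that $w$ is Lipschitz with $|w|\le1$. If $|\xi-\xi'|\le c|w(\xi)|^{1/a}$ with $c$ small, then $|w|\ge|w(\xi)|/2$ on the segment $[\xi,\xi']$. In that case
\[
|H(\xi)-H(\xi')|\le C|\xi-\xi'|\,|w(\xi)|^{1-1/a}\le C|\xi-\xi'|^a.
\]
Otherwise $|w(\xi)|+|w(\xi')|\le C|\xi-\xi'|^a$, and the first bound in \eqref{eq:H} suffices.

\smallskip
\emph{Step 2: oscillating profiles.} Let $\mathcal P$ be the class of smooth functions $H(\lambda,y)$ on $[0,\infty)\times(\R/2\pi\mathbb Z)$ such that $H(\lambda+1,y)=H(\lambda,2y)$. They satisfy
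\begin{equation}\label{eq:P}
|H|+|\partial_\lambda H|+2^{-\lambda}|\partial_yH|\le C.
\end{equation}
The mean $\langle H\rangle$ in $y$ again belongs to $\mathcal P$. If $\langle H\rangle=0$, let $\tilde H$ be $2^\lambda$ times the zero-mean primitive of $H$ in $y$. Then $\tilde H\in\mathcal P$ and $\partial_y\tilde H=2^\lambda H$.

Choose $0\le\zeta\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\zeta(\cdot-k)=1$, and put
\[
\psi(\lambda,y)=2+\sum_{k\ge0}\zeta(\lambda-k)\sin(2^ky).
\]
Then $\psi\in\mathcal P$ and $1\le\psi\le3$, and $\psi(\lambda,\cdot)$ is non-constant for every $\lambda$. Let $g=(g_1,g_2)$ with $g_i=(1+\psi)^{\gamma_i}-\psi^{\gamma_i}>0$, and let $g^\perp=(-g_2,g_1)$.

The functions $(1+s)^{\gamma_i}-s^{\gamma_i}$ are analytic on $(0,\infty)$ and have different orders of magnitude at infinity. They are thus linearly independent on every interval. It follows that the matrix $\langle g^\perp\otimes g^\perp\rangle$ is invertible for each $\lambda$. Define
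\[
h=(h_1,h_2)=\frac g{|g|^2}-(g^\perp\otimes g^\perp)\,\langle g^\perp\otimes g^\perp\rangle^{-1}\Big\langle\frac g{|g|^2}\Big\rangle.
\]
Then $h_i\in\mathcal P$, $\langle h_i\rangle=0$ and $g_1h_1+g_2h_2=1$.

\smallskip
\emph{Step 3: definition of $\Psi$ and $b^i$.} On $\Omega$ we evaluate all profiles at $y=v_1$ and at the $\lambda\ge0$ defined by $2^{-\lambda}=|w|^{1/a}$. By \eqref{eq:wf}, $|\nabla\lambda|\le C|w|^{\theta-1}$. Set
\[
\Psi=w\,\psi,\qquad \mathfrak b^i=f\,|w|^{\frac1a-\gamma_i}\,\tilde h_i\qquad\text{on }\Omega,
\]
and extend these functions by zero. By \eqref{eq:wf}, \eqref{eq:par} and \eqref{eq:P}, both are bounded by $C|w|$. When we differentiate them, the terms in which the derivative falls on $f$, $w$ or $\lambda$ are bounded by $C|w|^\theta$. The term in which it falls on $y$ is bounded by $C|w|^{1-1/a}$. Hence $\Psi$ and $\mathfrak b^i$ satisfy \eqref{eq:H} and belong to $C^a(\R^{1+N})$.

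The derivatives of $\Psi$ in $(t,x)$ are $O(|w|^\theta)$ on $\Omega$. They vanish outside $\Omega$, since there $w=\nabla w=0$ and $|\Psi|\le3|w|$. So they are continuous. Furthermore,
\[
\partial_{v_1}\mathfrak b^i=f|w|^{-\gamma_i}h_i+e^i\quad\text{on }\Omega,\qquad |e^i|\le C|w|^\theta,
\]
and $e^i$ extends continuously by zero. We define the distributions $b^i=\partial_{v_1}\mathfrak b^i-e^i$ on the whole space. Since $a>1-\beta$, they belong to $C_T\C^{-\beta}$.

\smallskip
\emph{Step 4: the products.} Let $G_i=|\Psi+w|^{\gamma_i}-|\Psi|^{\gamma_i}$. It is H\"older continuous of order $a(\gamma_i\wedge1)>\beta$. It equals $|w|^{\gamma_i}g_i$ on $\Omega$ and vanishes elsewhere.

Let $\vartheta$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $\vartheta_k=\vartheta(k|w|)$. Then $|\mathfrak b^i||\nabla\vartheta_k|\le Ck^{-\theta}$. So the $C^1$ functions $\vartheta_k\mathfrak b^i$ satisfy \eqref{eq:H} uniformly in $k$. They converge to $\mathfrak b^i$ uniformly, and hence in $L^\infty_T\C^{1-\beta}$. Therefore the continuous functions
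\[
b^{i,k}=\partial_{v_1}(\vartheta_k\mathfrak b^i)-\vartheta_ke^i=\vartheta_kf|w|^{-\gamma_i}h_i+O(k^{-\theta})
\]
converge to $b^i$ in $L^\infty_T\C^{-\beta}$. On the other hand, $\sum_iG_ib^{i,k}=\vartheta_kf+O(k^{-\theta})$ converges uniformly to $f$. By (B2), this proves \eqref{eq:res}.
\end{proof}

\subsection{The two solutions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\max\{\gamma,\frac\beta{1-\beta}\}<\gamma_1<\gamma_2<\gamma_*$. Since $\gamma_*=\frac12+\frac1{1-\beta}-1$, we can pick $\theta<1/2$ and $a\in(1-\beta,1)$ so that \eqref{eq:par} holds. Let $w,f,\Psi,b^1,b^2$ be given by Lemmas \ref{lem:w} and \ref{lem:res}, with $\eps<\min\{T/4,1/4\}$ to be fixed below.

\smallskip
\emph{The densities.} Let $p_t=P'_t\mu_0$, a smooth Gaussian solution of $\K'p=0$. Put $c=p_{T/2}(0)$ and $\mathcal O=(0,T)\times(-2,2)^N$, and let $c_0=\inf_{\mathcal O}p>0$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\operatorname{supp}w$, and supported in the ball of radius $2\eps$ about $(T/2,0)$. Define
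\[
\Theta_0=\zeta\,(c-p)+\Psi.
\]
Fix $\varphi_0,\dots,\varphi_d\in C_c^\infty(\{v\in\R^d:1<|v|<2\})$ with $\int v_k\varphi_l\,dv=\delta_{kl}$ for $0\le k,l\le d$, where $v_0:=1$. Set
\[
\Theta=\Theta_0-\sum_{l=0}^d\varphi_l(v)\int v_l'\,\Theta_0(t,v',x)\,dv',\qquad \bar u=p+\Theta,\qquad u=\bar u+w.
\]
The function $\Theta\in C^a(\R^{1+N})$ has compact support in $\mathcal O$, and its moments in $v$ of order zero and one vanish. Also $|\Theta|\le C\eps$, with $C$ independent of $\eps$. We fix $\eps<c/8$ so small that $u,\bar u\ge c_0/2$ on $\mathcal O$. Then $u_t$ and $\bar u_t$ are probability densities, $u_0=\bar u_0=p_0$, and $u\ne\bar u$. On $\operatorname{supp}w$ we have $\bar u=c+\Psi$ and $u=c+\Psi+w$, and both values lie in $[c/2,3c/2]$.

The function $\Lambda\Theta$ is continuous. Since $B_xz$ is affine in $v$, the moment conditions give $\int\Lambda\Theta\,dv=0$ for all $(t,x)$. Taking primitives successively in $v_1,\dots,v_d$, we write $\Lambda\Theta$ as the $v$-divergence of a continuous field with compact support in $\mathcal O$. By \eqref{eq:split} and \eqref{eq:wf},
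\begin{equation}\label{eq:two}
\K'\bar u=\dv_vH,\qquad \K'u=\dv_v(H+f),
\end{equation}
for some $H\in C_T\C^{-\beta}$ with compact support in $\mathcal O$.

\smallskip
\emph{The coefficients.} Let $\Phi_0$ be smooth, equal to $0$ near $0$ and to $1$ on $[c_0/2,\infty)$. For $i=1,2$ let $\Phi_i(s)$ be the product of $|s-c|^{\gamma_i}$ with a function in $C_c^\infty(0,\infty)$ that equals $1$ on $[c/2,3c/2]$. Define
\[
F(s)=\frac1s\big(\Phi_0(s)I_d,\ \Phi_1(s)I_d,\ \Phi_2(s)I_d\big),\qquad b=(b^0,b^1,b^2),\qquad b^0=H-\sum_{i=1}^2\Phi_i(\bar u)\,b^i.
\]
Then $F\in C^\gamma_{\rm loc}$, and $F$ satisfies Assumption \ref{ass:F} for every $\gamma_0\in(\frac\beta{1-\beta},\gamma_1\wedge1)$. By (B2), $b\in C_T\C^{-\beta}$, and $b$ has compact support in $\mathcal O$.

On $\mathcal O$ we have $\Phi_0(u)=\Phi_0(\bar u)=1$. Hence $\tilde F(\bar u)b=H$. Moreover $\Phi_i(u)-\Phi_i(\bar u)=|\Psi+w|^{\gamma_i}-|\Psi|^{\gamma_i}$ everywhere, so $\tilde F(u)b=H+f$ by \eqref{eq:res}. By \eqref{eq:two}, both $u$ and $\bar u$ solve \eqref{eq:FP} in the sense of distributions. They differ from $p$ by continuous functions with compact support in $\mathcal O$. Testing with $P_{t-s}\varphi$ therefore shows that they satisfy \eqref{eq:mild} with $t_0=0$.

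\smallskip
\emph{The processes.} By Proposition \ref{prop:MP}(b) and (c), the solutions of MP$(F(u)b;0)$ and MP$(F(\bar u)b;0)$ with initial law $\mu_0$ have densities $u$ and $\bar u$. Both solve MKMP$(F,b,\mu_0)$, and their marginals differ.
\end{proof}

\appendix

\section{The planar construction (proof of Proposition \ref{prop:planar})}\label{app}

The positive and negative parts of $U$ will be carried by two disjoint trees that end on the same Cantor set. Take an even integer $n\ge6$, put $\rho=1/(4n)$, and define $\kappa\in(1,2)$ by $\rho^\kappa=16\rho^2$. Then $\kappa=2\log n/\log(4n)\to2$ as $n\to\infty$. The bounds \eqref{eq:J} become stronger as $\theta$ increases, so it suffices to treat $\theta=1-1/\kappa$.

\smallskip
\emph{Step 1: two interlaced combs.} Let $D$ be the closed unit disc, and let $k,l$ range over $\{-n/2,\dots,n/2-1\}$. Denote by $T_i$ the $n^2$ homotheties $y\mapsto(\frac ln,\frac{k+1/4}n)+\rho y$. Define the compact connected subsets of $D$
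\begin{align*}
K^+&=\big(\{0\}\times[-1,-\tfrac12]\big)\cup\big(\{\tfrac34\}\times[-\tfrac12,\tfrac12]\big)\cup\bigcup_k\big([-\tfrac58,\tfrac34]\times\{\tfrac kn\}\big),\\
K^-&=\big(\{0\}\times[\tfrac{n-1}{2n},1]\big)\cup\big(\{-\tfrac34\}\times[-\tfrac12,\tfrac12]\big)\cup\bigcup_k\big([-\tfrac34,\tfrac58]\times\{\tfrac{k+1/2}n\}\big).
\end{align*}
These two sets are disjoint. The discs $T_iD$ are pairwise disjoint and lie in the interior of $D$. Each of them is tangent to one tooth of each comb:
\[
K^\pm\cap T_iD=\{T_i(0,\mp1)\}.
\]
Hence $K^\pm$ meets $T_iK^\pm$, whereas it meets neither $T_iK^\mp$ nor any $T_iT_jD$.

Cover $K^\pm$ by finitely many open discs of radius $\eta$ centred on $K^\pm$, and call their union $O^\pm$. We include among the centres three points whose convex hull contains the origin in its interior. For a word $\ii=(i_1,\dots,i_k)$, possibly empty, put $T_\ii=T_{i_1}\circ\dots\circ T_{i_k}$ and $\ell_\ii=\rho^k$. Write $\jj\preceq\ii$ if $\jj$ is a prefix of $\ii$, and let $O=O^+\cup O^-$. For $\eta$ small enough, the following hold.
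\begin{itemize}
\item[(P1)] $O^\pm$ and $O^\pm\cup\bigcup_iT_iO^\pm$ are connected.
\item[(P2)] $T_\ii O^+\cap T_\jj O^-=\emptyset$ for all words $\ii,\jj$.
\item[(P3)] If $T_\ii O$ meets $T_\jj O$, then one of the words is a prefix of the other, and their lengths differ by at most one.
\end{itemize}
Indeed, $O\subset D':=(1+\eta)D$, and for small $\eta$ the discs $T_iD'$ are disjoint and contained in $D$. This separates any two words of which neither is a prefix of the other. In the remaining case we may cancel the common prefix. We are then left with the disjointness of $O^+$ and $O^-$, of $O^\pm$ and $T_iO^\mp$, and of $O$ and $T_iT_jD'$. These are finitely many conditions, and they hold for small $\eta$ by the properties of $K^\pm$.

\smallskip
\emph{Step 2: the building block.} The \emph{bump} of a disc is the function $\phi(y)=(1-|y|^2)_+^3$ rescaled to that disc. Let $\omega^\pm$ be a linear combination, with strictly positive weights, of the bumps of the discs that form $O^\pm$. By the choice of centres, we can arrange that
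\[
\int\omega^\pm=1,\qquad \int y\,\omega^\pm(y)\,dy=0.
\]
Put $\omega=\omega^+-\omega^-$ and $\mathcal Tg=16\sum_ig\circ T_i^{-1}$. The operator $\mathcal T$ preserves integrals, since $16n^2\rho^2=1$. Let $m=|\omega|+\mathcal T|\omega|$. We claim that there are $C^1$ fields $A_0,A_1,A_2$, each bounded by $Cm$, such that
\begin{equation}\label{eq:A}
\dv A_0=\omega-\mathcal T\omega,\qquad \dv A_1=y_1\omega,\qquad \dv A_2=y_2\omega.
\end{equation}

On the unit disc we have $y_l\phi=-\frac18\partial_l(1-|y|^2)_+^4$ and, away from the origin, $\phi=-\frac18\dv\big(y|y|^{-2}(1-|y|^2)_+^4\big)$. Cut off the second field near the origin. We find that a bump times an affine function is the divergence of a $C^1$ field dominated by the bump, up to a smooth error with compact support in the disc.

Apply this to each term of $\omega^\pm-\mathcal T\omega^\pm$ and of $y_l\omega^\pm$. Each of these functions has zero integral. So the total error is smooth, has zero integral, and is compactly supported in one of the connected open sets in (P1). It is therefore the divergence of a smooth field with compact support in that set, and such a field is bounded by $Cm$. This proves \eqref{eq:A}.

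\smallskip
\emph{Step 3: the function $U$.} Define
\[
U=\sum_\ii\ell_\ii^\kappa\,\omega\circ T_\ii^{-1}.
\]
Terms of the same generation have disjoint supports, and $\kappa>1$, so the series converges in $C^1$. By (P2) there is no cancellation: $|U|=\sum_\ii\ell_\ii^\kappa|\omega|\circ T_\ii^{-1}$ and $\{U\ne0\}=\bigcup_\ii T_\ii O$. Call a field \emph{tame} if it has the form
\[
J=\sum_\ii\ell_\ii^{\kappa-1}A_\ii\circ T_\ii^{-1},\qquad A_\ii\in C^1,\quad |A_\ii|\le Cm^{1/2},\quad |\nabla A_\ii|\le C,
\]
with $C$ independent of $\ii$. Such a series converges uniformly.

We check that tame fields satisfy \eqref{eq:J}. Since $\theta<1/2$ and $\kappa\theta=\kappa-1$, each term is bounded by
\[
C\big(\ell_\ii^\kappa\,m\circ T_\ii^{-1}\big)^\theta\le C|U|^\theta.
\]
In particular $J=0$ where $U=0$. By (P3), on each open set $T_\jj O$ only a bounded number of terms are not identically zero, and their sizes $\ell_\ii$ are comparable to $\ell_\jj$. Hence $J$ is $C^1$ and $|J|\le C|U|^\theta$ on that set. There we also have $|U|\le C\ell_\jj^\kappa$, and so
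\[
|\nabla J|\le C\ell_\jj^{\kappa-2}\le C|U|^{1-2/\kappa}=C|U|^{2\theta-1}.
\]
The field $\nabla U$ is tame, with $A_\ii=\nabla\omega$, because $\phi\in C^2$ and $|\nabla\phi|\le C\phi^{1/2}$.

\smallskip
\emph{Step 4: the fluxes.} Since $\int\omega=0$, we have $|\int\varphi\,\mathcal T^k\omega|\le C\rho^k\|\nabla\varphi\|_{L^\infty}$ for every test function $\varphi$. Thus $\mathcal T^k\omega\to0$ in the sense of distributions. By \eqref{eq:A} and $16\rho=\rho^{\kappa-1}$,
\[
\omega=\sum_{k\ge0}\mathcal T^k\dv A_0=\dv\sum_\ii\ell_\ii^{\kappa-1}A_0\circ T_\ii^{-1}.
\]
Rescaling this identity by $T_\jj$ gives
\[
\ell_\jj^\kappa\,\omega\circ T_\jj^{-1}=\dv\sum_{\ii\succeq\jj}\ell_\jj^2\,\ell_\ii^{\kappa-1}A_0\circ T_\ii^{-1}.
\]
Let $g$ be one of the functions $1,y_1,y_2$, so that $g(T_\jj y)=g(T_\jj0)+\ell_\jj\langle\nabla g,y\rangle$. We sum over $\jj$, using the last display for the constant part and \eqref{eq:A} for the linear part. This gives
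\[
gU=\dv\sum_\ii\ell_\ii^{\kappa-1}A_\ii\circ T_\ii^{-1},\qquad
A_\ii=\Big(\sum_{\jj\preceq\ii}\ell_\jj^2\,g(T_\jj0)\Big)A_0+\ell_\ii^3\sum_{l=1}^2(\partial_lg)A_l.
\]
The coefficients are bounded uniformly in $\ii$, so this field is tame. The three choices of $g$ give $J_0,J_1,J_2$. \qed

\begin{thebibliography}{99}
\bibitem{ABC} G.~Alberti, S.~Bianchini, G.~Crippa, \emph{A uniqueness result for the continuity equation in two dimensions}, J. Eur. Math. Soc. 16 (2014).
\bibitem{AL} H.~W.~Alt, S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983).
\bibitem{Bah} A.~Bahrii, \emph{Well-posedness of some singular kinetic McKean--Vlasov SDEs: degenerate Brownian motion as a driving noise}, arXiv:2612.02005.
\bibitem{BR} V.~Barbu, M.~R\"ockner, \emph{Solutions for nonlinear Fokker--Planck equations with measures as initial data and McKean--Vlasov equations}, arXiv:2005.02311.
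\bibitem{BIR} L.~Bondi, E.~Issoglio, F.~Russo, \emph{McKean--Vlasov equations with singular coefficients -- a review of recent results}, arXiv:2507.23553.
\bibitem{CC} J.~Carrillo, M.~Chipot, \emph{On some nonlinear elliptic equations involving derivatives of the nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A 100 (1985).
\bibitem{CHZ} Z.~Chen, Z.~Hao, X.~Zhang, \emph{Kinetic SDEs with subcritical distributional drifts}, arXiv:2508.12234.
\bibitem{Da} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).
\bibitem{DD} F.~Delarue, R.~Diel, \emph{Rough paths and 1d SDE with a time dependent distributional drift: application to polymers}, Probab. Theory Related Fields 165 (2016).
\bibitem{FIR} F.~Flandoli, E.~Issoglio, F.~Russo, \emph{Multidimensional stochastic differential equations with distributional drift}, Trans. Amer. Math. Soc. 369 (2017).
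\bibitem{HRZ1} Z.~Hao, M.~R\"ockner, X.~Zhang, \emph{Euler scheme for density dependent stochastic differential equations}, arXiv:2007.15426.
\bibitem{HRZ2} Z.~Hao, M.~R\"ockner, X.~Zhang, \emph{Second order fractional mean-field SDEs with singular kernels and measure initial data}, arXiv:2302.04392.
\bibitem{HZZZ} Z.~Hao, X.~Zhang, R.~Zhu, X.~Zhu, \emph{Singular kinetic equations and applications}, arXiv:2108.05042.
\bibitem{HRW} X.~Huang, P.~Ren, F.-Y.~Wang, \emph{McKean--Vlasov SDEs with local distributional interactions: well-posedness and entropy-cost estimates}, arXiv:2602.10841.
\bibitem{IPRT} E.~Issoglio, S.~Pagliarani, F.~Russo, D.~Trevisani, \emph{Degenerate McKean--Vlasov equations with drift in anisotropic negative Besov spaces}, arXiv:2401.09165, version of March 2026.
\bibitem{IR} E.~Issoglio, F.~Russo, \emph{McKean SDEs with singular coefficients}, arXiv:2107.14453.
\bibitem{LP} E.~Lanconelli, S.~Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994).
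\bibitem{Lu} H.~L\"u, \emph{Non-uniqueness for nonlinear Fokker--Planck equations and their associated distribution-dependent SDEs}, arXiv:2606.31500.
\bibitem{MP} S.~Menozzi, S.~Pagliarani, \emph{On heat kernel estimates for Brownian SDEs with distributional drift}, arXiv:2605.18505.
\bibitem{MMP} P.~Michel, S.~Mischler, B.~Perthame, \emph{General relative entropy inequality: an illustration on growth models}, J. Math. Pures Appl. 84 (2005).
\bibitem{Pa} S.~Pagliarani, \emph{McKean--Vlasov differential equations: an introduction and a focus on some kinetic models}, arXiv:2608.30493.
\bibitem{Wh} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935).
\bibitem{Zv} A.~K.~Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. 22 (1974).
\end{thebibliography}

\end{document}
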